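\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\rk}{\operatorname{rk}}
\title{Widths of Sobolev classes on an arbitrary domain:\\ estimates in terms of Faber--Krahn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We estimate the Kolmogorov, Gelfand and linear widths of the Sobolev class $W^r_p(\Omega)$ in $L_q(\Omega)$ without any assumption on the shape of the domain. In particular, a first-order embedding theorem alone implies a width theorem for every $r$: if $W^1_p(\Omega)\subset L_s(\Omega)$ and $\frac1\nu=\frac1p-\frac1s>0$, then, for non-critical smoothness, the widths decay at least as fast as on a cube of dimension $\nu$. For $1<p,q<\infty$, our main theorem also contains the known estimates for John domains and for a power peak, and, if $p<q$, those for H\"older domains.

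Let $\Omega\subset\R^d$ be a bounded domain with Lebesgue measure $|\Omega|\le1$, and let $r\in\N$, $1<p,q<\infty$. We write $\|\cdot\|_s$ for the norm of $L_s(\Omega)$ and set
$$W^r_p(\Omega)=\{f\in L_1^{\rm loc}(\Omega):\ \|\nabla^rf\|_p\le1\}.$$
The Kolmogorov, linear and Gelfand widths of a subset $M$ of a normed space $X$ are
$$d_n(M,X)=\inf_{\dim L\le n}\sup_{x\in M}\inf_{y\in L}\|x-y\|,\qquad
\lambda_n(M,X)=\inf_{\rk A\le n}\sup_{x\in M}\|x-Ax\|,$$
$$d^n(M,X)=\inf_{B}\sup\{\|x\|:\ x\in M\cap\ker B\};$$
here $A:X\to X$ and $B:X\to\R^n$ are linear and continuous. By $\vartheta_n$ we denote any of these three widths, and we put $\hat q=q$, $\hat q=\min\{q,p'\}$, $\hat q=p'$, respectively. Let $\gamma=\bigl(\frac1p-\frac1q\bigr)_+$. For $\alpha>0$ we set $\theta(\alpha)=\alpha$ if $p\ge q$ or $\hat q\le2$. Otherwise,
$$\theta(\alpha)=\min\{\theta_1,\theta_2\},\qquad
\theta_1=\alpha+\min\Bigl\{\frac12-\frac1{\hat q},\,\gamma\Bigr\},\qquad\theta_2=\frac{\hat q\alpha}2,$$
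and we always assume that $\theta_1\ne\theta_2$.

On a cube the widths have the order $n^{-\theta(r/d-\gamma)}$. This is the outcome of work by Tikhomirov, Ismagilov, Maiorov, Kashin and others; see \cite{kashin,pinkus,vybiral}. Besov \cite{besov} and Vasil'eva \cite{john} found the same order for John domains. Besov \cite{besov} also obtained it for the peak
$$K_\sigma=\{(x',x_d):\ |x'|<x_d^\sigma,\ 0<x_d<1\},\qquad \sigma>1,$$
whenever $r>(\sigma(d-1)+1)\gamma$. Vasil'eva showed that a peak may change the order in the limiting case \cite{peak}, and she recently estimated the widths on H\"older domains \cite{holder}. For $r=1$, $p=q$, see also Evans and Harris \cite{eh} and Netrusov and Safarov \cite{ns}. The proofs in these papers use the geometry of $\Omega$ to cut it into pieces on which a function is close to a polynomial.

Embedding theorems need no such geometry: they follow from isoperimetric and capacity inequalities (see Maz'ya \cite{mazya} and, for higher derivatives, Cianchi, Pick and Slav\'ikov\'a \cite{cps}). For widths, a corresponding principle is known when $r=1$, $p=q=2$, where a Sobolev inequality gives eigenvalue estimates by way of the heat semigroup (Varopoulos \cite{var}, Levin and Solomyak \cite{ls}). Here we obtain it for all $r$, $p$, $q$.

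\begin{Def}
A sequence of nonnegative functions $V_k\in L_1(\Omega)$, $k\in\N$, is called $p$-admissible if, for every bounded locally Lipschitz function $u$ on $\Omega$,
\begin{equation}\label{adm}
\int_{\{u\ne0\}}V_k\,dx\le1\quad\Longrightarrow\quad\|u\|_p\le2^{-k}\|\nabla u\|_p.
\end{equation}
\end{Def}

Thus (\ref{adm}) is a Faber--Krahn inequality with no boundary condition. Let $\nu,\mu,C_*,\varepsilon_*>0$ and $\mathfrak Z=(p,q,r,d,\nu,\mu,C_*,\varepsilon_*)$. Unless stated otherwise, positive constants $c,C$ and those implied by $\lesssim$, $\asymp$ depend only on $\mathfrak Z$.

\begin{Trm}\label{main}
Let $\alpha:=(r-\mu\gamma)/\nu>0$, and let $\mu=\nu$ if $p\ge q$. Suppose that $\Omega$ has a $p$-admissible sequence such that
\begin{equation}\label{mom}
\int_\Omega V_k^{1+\beta}dx\le C_*2^{k(\nu+\mu\beta)}\quad\text{for}\quad k\in\N,\quad\beta\ge0,\quad|\beta-\gamma/\alpha|\le\varepsilon_*.
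\end{equation}
Then $\vartheta_n(W^r_p(\Omega),L_q(\Omega))\lesssim n^{-\theta(\alpha)}$ for $n\ge n_0(\mathfrak Z)$.
\end{Trm}

Informally, (\ref{mom}) says that at the length scale $R$ the relevant part of $\Omega$ behaves like $R^{-\nu}$ cells of volume $R^\mu$. No actual cells are assumed to exist.

Testing (\ref{adm}) on small cubes, we see that (\ref{mom}) forces
\begin{equation}\label{nec}
d(1+\beta)\le\nu+\mu\beta\quad\text{for all $\beta$ in (\ref{mom})}.
\end{equation}
The next theorem shows that the order in Theorem \ref{main} is sharp on the class of domains in question.

\begin{Trm}\label{sharp}
Let the parameters be as in Theorem \ref{main}, let $d\ge2$, $\mu\ge\max\{\nu,d\}$, and let (\ref{nec}) hold. If $C_*$ is sufficiently large, then for each $n\in\N$ there is a domain that satisfies the hypotheses of Theorem \ref{main} and has $\vartheta_n(W^r_p(\Omega),L_q(\Omega))\gtrsim n^{-\theta(\alpha)}$.
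\end{Trm}

In the following corollary the constants may depend on $\Omega$, and $n$ is large.

\begin{Cor}\label{emb}
Let $1\le p_0\le p$, $p_0<s<\infty$, $\frac1\nu=\frac1{p_0}-\frac1s$, $\frac r\nu>\gamma$, and let $W^1_{p_0}(\Omega)\subset L_s(\Omega)$. Then
$$\vartheta_n(W^r_p(\Omega),L_q(\Omega))\lesssim n^{-\theta(r/\nu-\gamma)}.$$
If $\nu=d$, then the widths have exactly the same order as on $[0,1]^d$.
\end{Cor}

For $p_0=1$ the hypothesis is the relative isoperimetric inequality with exponent $1-1/\nu$ \cite{mazya}. John domains satisfy it with $\nu=d$, and so do many other domains; see \cite{bk}. Peaks and H\"older domains require non-constant $V_k$ and are treated in Section 5. The case $\theta_1=\theta_2$, the exponents $1$ and $\infty$, and the logarithmic peaks of \cite{peak} are not covered here.

In Section 3 we derive from (\ref{adm}) a linear integral representation of a function through its gradient. The minimax argument there is modelled on constructions of pencils of curves in doubling spaces \cite{deks,fo} and of oblivious routings \cite{er}. In Section 4 the resulting kernels are approximated by operators of finite rank. The iterated use of a factorization theorem, which avoids a logarithmic loss, is adapted from Le, Levina and Vershynin \cite{llv}.

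\section{Preliminary results}

For $p<q$, $\hat q>2$ we set $\tau=\min\bigl\{1,\gamma/(\frac12-\frac1{\hat q})\bigr\}$. Then $\theta_1<\theta_2$ if and only if $\alpha>\tau/\hat q$. Let $B_p^N$ be the unit ball of $l_p^N$.

\begin{trma}[Pietsch, Stesin, Kashin, Gluskin; see \cite{pinkus,gluskin}]\label{balls}
Let $N\ge2n$. If $p\ge q$, then $\vartheta_n(B_p^N,l_q^N)\asymp N^{1/q-1/p}$. If $p<q$, this width has order $1$ for $\hat q\le2$ and order $\min\{1,N^{1/\hat q}n^{-1/2}\}^\tau$ for $\hat q>2$.
\end{trma}

By $d_l(A)$, $a_l(A)$, $c_l(A)$ we denote the Kolmogorov, approximation and Gelfand numbers of an operator, with dimension, rank or codimension at most $l$; here $l\ge0$ may be real. We write $s_l$ for the one corresponding to $\vartheta_l$. Recall that $s_{l+m}(A+B)\le s_l(A)+s_m(B)$ and $c_l(A)=d_l(A^*)$.

For an operator $A$ defined on a Euclidean space $H$, put $\ell(A)=\E\|A\xi\|$, where $\xi$ is a standard Gaussian vector in $H$.

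\begin{trma}[\cite{ptj,gks}]\label{gauss}
Let $B:X\to H$, $A:H\to Y$, $l\in\N$. Then $d_l(A)\lesssim l^{-1/2}\ell(A)$ and
$$a_l(AB)\lesssim l^{-1/2}\bigl(\ell(A)\|B\|+\|A\|\ell(B^*)\bigr)+l^{-1}\ell(A)\ell(B^*).$$
\end{trma}

The second estimate is obtained by replacing the identity of $H$ by $l^{-1}\sum_{j\le l}\xi_j\otimes\xi_j$, decoupling, and applying Chevet's inequality twice.

\begin{trma}[Maurey \cite{maurey}]\label{fact}
For a bounded operator $\Delta:L_2(\Omega)\to L_1(\Omega)$ there is $g>0$ such that $\int g\le1$ and $\|g^{-1/2}\Delta f\|_2\lesssim\|\Delta\|_{2\to1}\|f\|_2$.
\end{trma}

The symmetrization and contraction inequalities \cite[Chapters 4, 6]{lt} give the following.

\begin{trma}\label{contr}
Let $y_1,\dots,y_m$ be independent identically distributed points, let $\epsilon_j$ be independent random signs, and let $\mathcal U$ be a countable family of functions bounded by $2$ in modulus. Then
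$$\E\sup_{u\in\mathcal U}\Bigl|\sum_j\bigl(u^2(y_j)-\E u^2(y_j)\bigr)\Bigr|\lesssim\E\sup_{u\in\mathcal U}\Bigl|\sum_j\epsilon_ju(y_j)\Bigr|.$$
\end{trma}

We identify kernels on $\Omega\times\Omega$ with integral operators, and functions with multiplication operators. A kernel $T\ge0$ is called substochastic if $T1\le1$ and $T^*1\le1$. Its mass is $\iint T$. Such a kernel is a contraction in every $L_s$. If also $T\le N$, then by interpolation
\begin{equation}\label{young}
\|T\|_{s\to t}\le N^{1/s-1/t},\qquad1\le s\le t\le\infty.
\end{equation}

\section{The integral representation on an arbitrary domain}

In Sections 3 and 4 we assume that $p\le q$. Let $\Omega$ satisfy the hypotheses of Theorem \ref{main}.

Take $\zeta\in C_0^\infty(\Omega)$ with $\int_{\{\zeta\ne1\}}V_1\le1$. By (\ref{adm}), truncation and smooth approximation,
$$\|(1-\zeta)f\|_p\le\|\nabla((1-\zeta)f)\|_p.$$
Hence $\nabla f\in L_p$ implies $f\in L_p$. Therefore the linear span of $W^r_p(\Omega)$ is the usual Sobolev space $W^{r,p}(\Omega)$.

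Fix an integer $L>\max\{\nu,\mu,d\}$ and put $\tilde V_k=1+\sum_{i\ge0}2^{-Li}V_{k+i}$. By Minkowski's inequality, $\tilde V_k$ satisfies (\ref{mom}) with another constant. In this section $k$ is fixed, $R=2^{-k}$, $V=\tilde V_k$, and $V(E)=\int_EV$. From (\ref{adm}) we get
\begin{equation}\label{fk}
V(\{u\ne0\})\le2^{-Li}\quad\Longrightarrow\quad\|u\|_p\le2^{-i}R\|\nabla u\|_p,\qquad i\in\Z_+.
\end{equation}
Taking $u\equiv1$, we see that $V(\Omega)>1$.

For a continuous function $w>0$ on $\Omega$, let $d_w(x,y)$ be the infimum of $\int_\Gamma w\,ds$ over polygonal lines $\Gamma\subset\Omega$ joining $x$ and $y$. Let $B_w(x,\varrho)$ be the open balls of this metric. The function $d_w(x,\cdot)$ is locally Lipschitz, and its gradient is bounded by $w$ a.e.

\begin{Lem}\label{vol}
Let $A\subset\Omega$ be measurable, and let $V(B_w(x,1))\le1$ for all $x\in A$. Then
$$|A|\le C_1R^p\int_{A^*}w^p,\qquad A^*=\bigcup_{x\in A}B_w(x,1/2),\qquad C_1=C_1(\mathfrak Z).$$
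\end{Lem}
\begin{proof}
Let $x\in A$ and $v_i=V(B_w(x,8^{-i}))$. Since $V\ge1$, we have $v_i\ge c(x)8^{-id}$. Hence there is a least $i\in\Z_+$ with $v_i\le16^Lv_{i+1}$, and for it $v_i\le16^{-Li}$. Let $A_i$ be the set of points with this value of $i$. Put $\varrho=8^{-i-1}$ and choose a maximal family $\{x_l\}\subset A_i$ with mutual distances at least $2\varrho$.

The balls $B_w(x_l,2\varrho)$ cover $A_i$, and the balls $B_w(x_l,3\varrho)$ have multiplicity at most $16^L$. Indeed, suppose that $m$ of the latter have a common point, and choose among their centers the one, $x_{l_0}$, with the least $V(B_w(x_l,\varrho))$. The $m$ disjoint balls $B_w(x_l,\varrho)$ lie in $B_w(x_{l_0},8\varrho)$, whence $m\le16^L$.

Apply (\ref{fk}), with $4i$ in place of $i$, to $u=(3\varrho-d_w(x_l,\cdot))_+$:
$$\varrho^p|B_w(x_l,2\varrho)|\le(16^{-i}R)^p\int_{B_w(x_l,3\varrho)}w^p.$$
Since $16^{-i}/\varrho=8\cdot2^{-i}$ and $3\varrho<1/2$, summation over $l$ and $i$ completes the proof.
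\end{proof}

Let $\mathcal G$ be the countable set of finite sequences of rational points of $\Omega$. For $g\in\mathcal G$, let $\Gamma=\Gamma(x,y,g)$ be the polygonal line from $x$ to $y$ with intermediate vertices $g$. A \emph{plan} is a measurable function $\pi(x,y,g)\ge0$ that vanishes if $\Gamma\not\subset\Omega$ and satisfies
$$\pi(x,y):=\sum_g\pi(x,y,g)\le V(y),\qquad\int_\Omega\pi(x,y)\,dy=1.$$
Plans form a convex set. For a continuous function $W>0$ we put
$$J(\pi,W)=\iint\sum_g\pi(x,y,g)\Bigl[\Bigl(\frac1R\int_\Gamma W^{1/p}\Bigr)^p+\Bigl(\frac1R\int_\Gamma W^{1/q}\Bigr)^q\Bigr]dx\,dy.$$
This functional is affine in $\pi$. It is homogeneous in $W$, and concave in $W$ by the reverse Minkowski inequality.

\begin{Lem}\label{plan}
For any positive continuous functions $W_1,\dots,W_l\in L_1(\Omega)$ there is a plan such that $J(\pi,W_i)\lesssim\int W_i$ for $1\le i\le l$. The constant does not depend on $l$.
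\end{Lem}
\begin{proof}
First let $l=1$, $W=W_1$. Put $b=2^q$, define $\varepsilon$ by $C_1(2\varepsilon)^p=1/(6b)$, and set
$$w_j=\varepsilon R^{-1}\bigl((b^{-j}W)^{1/p}+(b^{-j}W)^{1/q}\bigr),\qquad B_j(x)=B_{w_j}(x,1),\qquad j\in\Z.$$
Then $w_{j+1}\le w_j/2$, so $V(B_j(x))$ increases from $0$ to $V(\Omega)>1$. Let $j(x)$ be the largest $j$ with $V(B_j(x))\le1$, and let $A_j=\{x:j(x)=j\}$. These sets are measurable, since $V(B_j(\cdot))$ is lower semicontinuous.

If $x\in A_j$ and $y\in B_{w_j}(x,1/2)$, then $B_{j-1}(y)\subset B_j(x)$ and $B_{j+2}(y)\supset B_{j+1}(x)$. Thus $|j(y)-j|\le1$. Since $R^pw_j^p\le(2\varepsilon)^p(1+b^{-j}W)$, Lemma \ref{vol} gives
$$|A_j|\le\frac1{6b}\int_{A_{j-1}\cup A_j\cup A_{j+1}}(1+b^{-j}W).$$
For the convergent sum $I_m=\sum_jb^{\min\{j,m\}}|A_j|$ we obtain $I_m\le\frac12I_m+\frac12\int W$. Letting $m\to\infty$, we get $\sum_jb^j|A_j|\le\int W$.

For $x\in A_j$ put $\pi(x,\cdot)=V\chi_{B_{j+1}(x)}/V(B_{j+1}(x))$. Assign the whole of $\pi(x,y)$ to the first $g\in\mathcal G$ for which $\Gamma\subset\Omega$ and $\int_\Gamma w_{j+1}<1$. The expression in square brackets is then at most $(\varepsilon^{-p}+\varepsilon^{-q})b^{j+1}$. Hence $J(\pi,W)\le C_2\int W$ with $C_2=C_2(\mathfrak Z)$.

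In the general case we may assume that $\int W_i=1$. By concavity and the first part, for any $c_i'>0$ with $\sum c_i'=1$ there is a plan with $\sum c_i'J(\pi,W_i)\le C_2$. In particular, the convex set of those vectors $(J(\pi,W_i))_{i\le l}$ whose coordinates are finite is nonempty. Suppose that it does not meet $(-\infty,2C_2)^l$. By separation, there are $c_i\ge0$, $\sum c_i=1$, such that $\sum c_iJ(\pi,W_i)\ge2C_2$ on this set. Taking $c_i'=\frac34c_i+\frac1{4l}$, we arrive at a contradiction.
\end{proof}

\begin{Lem}\label{repr}
There are a function $0\le D_k\le\frac12$, a symmetric kernel $\Pi_k\ge0$ and a linear operator $K_k:L_p(\Omega,\R^d)\to L_p(\Omega)$ with the following properties:
\begin{enumerate}
\item $P_k=D_k+\Pi_k$ satisfies $P_k1=1$;
\item $\iint(\Pi_k-2z)_+\le z^{-1}\int_{\{V>z\}}V$ for all $z>0$;
\item $\|K_k\|_{s\to s}\lesssim2^{-k}$ for $s=p$ and $s=q$;
\item $f-P_kf=K_k\nabla f$ for all $f\in W^{1,p}(\Omega)$.
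\end{enumerate}
\end{Lem}
\begin{proof}
Given a plan $\pi$, let $X$ be a uniformly distributed point of $\Omega$. With probability $\frac12$, set $Y=X$ and let $\Gamma$ be the one-point line. With probability $\frac12$, choose $Y$ and $\Gamma$ according to $\pi(X,\cdot,\cdot)$. Define
$$Pf(X)=\E\bigl(\E(f(X)\mid Y)\mid X\bigr).$$
Put $h(y)=1+\int\pi(x,y)\,dx$. Then $P=D+\Pi$, where $D=1/(2h)$ and
$$\Pi(x,x')=\frac{\pi(x',x)}{2h(x)}+\frac{\pi(x,x')}{2h(x')}+\int\frac{\pi(x,y)\pi(x',y)}{2h(y)}\,dy.$$
In these three terms $Y$ equals $x$, $x'$ and $y$, respectively. The values of $Y$ with $V\le zh$ contribute at most $3z/2$ to $\Pi$. The remaining values contribute a kernel of mass at most $\frac12\int_{\{V>zh\}}h$. Since $h\ge1$, properties 1 and 2 hold for $P$.

For a continuous vector field $F$ put $\xi=-\int_\Gamma F\cdot dx$ and, if $\xi$ is integrable,
$$KF(X)=\E\bigl(\xi-\E(\xi\mid Y)\mid X\bigr).$$
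If $F=\nabla f$ and $f\in L_p$, then $\xi=f(X)-f(Y)$, whence $KF=f-Pf$. If $s\in\{p,q\}$ and $0\ne F\in L_s$, then
\begin{equation}\label{kf}
\|KF\|_s^s\le(2R)^sJ\bigl(\pi,\,|F|^s+\|F\|_s^s\bigr).
\end{equation}

Choose a countable set of continuous compactly supported fields dense in $L_q$, and a countable set of smooth functions dense in $W^{1,p}(\Omega)$ (Meyers--Serrin). Let $\mathcal F$ be the rational linear span of these fields and of the gradients of these functions. Enumerate the weights occurring in (\ref{kf}) for $F\in\mathcal F$, and apply Lemma \ref{plan} to the first $l$ of them. We obtain $D^{(l)}$, $\Pi^{(l)}$, $K^{(l)}$.

By property 2, the kernels $\Pi^{(l)}$ are uniformly integrable. Along a subsequence, $D^{(l)}$ converges weakly$^*$ in $L_\infty$, $\Pi^{(l)}$ converges weakly in $L_1$, and $K^{(l)}F$ converges weakly in $L_p$ for each $F\in\mathcal F$. The contractions $P^{(l)}$ then converge in the weak operator topology of $L_p$. The limits have properties 1 and 2, and they have properties 3 and 4 on the chosen dense sets. Extending by continuity, we finish the proof.
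\end{proof}

\section{Finite-rank approximation of bounded kernels}

Set $\|E\|_*=\max\{\|E\|_{s\to s}:s=p,2,q\}$ and $c_0=2\min\{1/q,1/p'\}$. By the Riesz--Thorin theorem, for $0<\varepsilon<1$,
\begin{equation}\label{rt}
\|E\|_{1\to1},\ \|E\|_{\infty\to\infty}\le11,\quad\|E\|_{2\to2}\le11\varepsilon\quad\Longrightarrow\quad\|E\|_*\le11\varepsilon^{c_0}.
\end{equation}
Denote by $\mathcal T_l(N,\kappa)$ the set of products $T=T_1\cdots T_l$ of substochastic kernels $T_j\le N$ such that the mass of $T$ is at most $\kappa$.

\begin{Lem}\label{loc}
Let $T\in\mathcal T_l(N,\kappa)$, $l\le4$, $0<\varepsilon<1$. There is a set $X$, $|X|\le5\kappa\varepsilon^{-4}$, such that replacing each $T_j$ by $\chi_XT_j\chi_X$ decreases $T$ by a substochastic kernel whose norm in $L_2$ is at most $10\varepsilon$.
\end{Lem}
\begin{proof}
For $0\le j\le l$ put $a_j=(T_1\cdots T_j)^*1$, $b_j=T_{j+1}\cdots T_l1$. Then $\int a_jb_j\le\kappa$. Let $X=\bigcup_j\{a_j>\varepsilon^2,\ b_j>\varepsilon^2\}$. The difference in question is majorized by
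$$\sum_{j=0}^lT_1\cdots T_j\bigl(\chi_{\{a_j\le\varepsilon^2\}}+\chi_{\{b_j\le\varepsilon^2\}}\bigr)T_{j+1}\cdots T_l.$$
Each of these $2(l+1)$ operators has norm at most $\varepsilon^2$ in one of the spaces $L_1$, $L_\infty$, and at most $1$ in the other.
\end{proof}

\begin{Lem}\label{two}
Let $T\in\mathcal T_2(N,\kappa)$, $0<\omega<1$. There is an operator $F$ with a bounded kernel such that $\|T-F\|_*\le\omega$ and $\rk F\lesssim\omega^{-C}N\kappa$.
\end{Lem}
\begin{proof}
We claim that for $\varepsilon,\delta\in(0,1)$ one can write
\begin{equation}\label{step}
\begin{gathered}
T=F_0+E+T'+T'',\qquad T',T''\in\mathcal T_2(N,\delta\kappa),\\
\rk F_0\lesssim\delta^{-2}\varepsilon^{-16}N\kappa,\qquad\|E\|_*\le11\varepsilon^{c_0}.
\end{gathered}
\end{equation}
If $N\kappa\le\varepsilon^2$, then $\iint T^2\le\varepsilon^2$, and we take $E=T$.

Let $N\kappa>\varepsilon^2$. Apply Lemma \ref{loc}, include the difference in $E$, and keep the notation $T=T_1T_2$ for the restricted kernels. Take independent uniformly distributed points $y_1,\dots,y_m\in X$ and put
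$$\hat T(x,x')=\frac{|X|}m\sum_{j=1}^mT_1(x,y_j)T_2(y_j,x'),\qquad\eta=\Bigl(\frac{N|X|}m\Bigr)^{1/2}.$$
Then $\E\hat T=T$. The values $\hat T1(x)$ and $\hat T^*1(x)$ have mean at most $1$ and variance at most $\eta^2$. Hence the set $Z_1$ where one of them exceeds $2$ satisfies $\E|Z_1|\le2\eta^2|X|$.

For $|f|,|g|\le1$ we have $\langle\hat Tf,g\rangle=\frac{|X|}m\sum_ju(y_j)v(y_j)$, where $u=T_1^*g$, $v=T_2f$. Write $4uv=(u+v)^2-(u-v)^2$ and apply Theorem \ref{contr}, with $f,g$ running over a countable set that is dense in measure. This gives
\begin{align*}
\E\|T-\hat T\|_{\infty\to1}&\lesssim\frac{|X|}m\int_X\E\Bigl(\Bigl|\sum_j\epsilon_jT_1(x,y_j)\Bigr|+\Bigl|\sum_j\epsilon_jT_2(y_j,x)\Bigr|\Bigr)dx\\
&\lesssim\frac{|X|^2}m\Bigl(\frac{mN}{|X|}\Bigr)^{1/2}=\eta|X|.
\end{align*}
Fix a sample for which both bounds hold up to a constant.

Let $\Delta$ be the restriction of $T-\hat T$ to $(X\setminus Z_1)^2$. Its norms in $L_1$ and $L_\infty$ are at most $3$, so $\|\Delta\|_{2\to1}\lesssim(\eta|X|)^{1/2}$ by interpolation. Take $g$ from Theorem \ref{fact} and put $Z=Z_1\cup\{g>2/(\delta\kappa)\}$, $Y=X\setminus Z$. Then
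$$|Z|\le C\eta^2|X|+\frac{\delta\kappa}2,\qquad\|\chi_Y\Delta\chi_Y\|_{2\to2}\lesssim\Bigl(\frac{\eta|X|}{\delta\kappa}\Bigr)^{1/2}.$$
For $m=\lceil C'\delta^{-2}\varepsilon^{-16}N\kappa\rceil$ with a large $C'$, these two quantities are at most $\delta\kappa$ and $\varepsilon$. Add $\chi_Y\Delta\chi_Y$ to $E$ and set $F_0=\chi_Y\hat T\chi_Y$, $T'=\chi_ZT$, $T''=\chi_YT\chi_Z$. Now (\ref{step}) follows from (\ref{rt}).

Apply (\ref{step}) repeatedly with $\delta=4^{-1-16/c_0}$. At stage $i=0,1,\dots$ there are at most $2^i$ operators from $\mathcal T_2(N,\delta^i\kappa)$, and we use $\varepsilon_i=(4^{-i}\omega/22)^{1/c_0}$. The process stops, because $\delta^i\varepsilon_i^{-2}\to0$. The errors sum to at most $\omega$. The ranks sum to at most
$$C\sum_i2^i\delta^{i-2}\varepsilon_i^{-16}N\kappa\lesssim\omega^{-16/c_0}N\kappa.\qedhere$$
\end{proof}

\begin{Lem}\label{four}
Let $T\in\mathcal T_4(N,\kappa)$, $0<\omega<1$. There are a real number $m\lesssim\omega^{-C}N\kappa$ and an operator $U$ such that
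$$\|T-U\|_*\le\omega,\qquad\rk U\le m,\qquad\|U\|_{p\to q}\le2N^\gamma.$$
If $p<q$ and $\hat q>2$, then for all $l>0$
\begin{equation}\label{gain}
s_l(U:L_p\to L_q)\lesssim N^\gamma\bigl(m^{1/\hat q}l^{-1/2}\bigr)^\tau.
\end{equation}
\end{Lem}
\begin{proof}
By Lemma \ref{loc} and (\ref{rt}), with an error $\omega/2$ we may restrict all $T_j$ to $X\times X$, where $|X|\lesssim\omega^{-C}\kappa$. Then $T_2T_3\in\mathcal T_2(N,|X|)$. Let $F$ approximate $T_2T_3$ within $\omega/2$ as in Lemma \ref{two}; then $\|F\|_*\le2$. Put $U=T_1FT_4$ and $m=\max\{\rk F,N|X|\}$. By (\ref{young}), the first assertions hold.

In proving (\ref{gain}) we may assume that $m\ge1$ and $l\ge m^{2/\hat q}$. Let $H\subset L_2$ be the range of $F$. Write $U=AB$, with $A=T_1|_H:H\to L_q$ and $B=FT_4$. Gaussian moment estimates give
$$\ell(A)\lesssim\Bigl\|\Bigl(\int T_1^2(\cdot,y)\,dy\Bigr)^{1/2}\Bigr\|_q\le N^{1/2}|X|^{1/q}\le N^{1/2-1/q}m^{1/q}.$$

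Consider Kolmogorov numbers. If $p\le2$, then $\tau=1$, $\|B\|\le2N^{1/p-1/2}$, and Theorem \ref{gauss} applies. If $p>2$, split a function with $\|f\|_p\le1$ at a level $z$. The part with $|f|\le z$ has $L_q$-norm at most $z^{1-p/q}$, and the other part has $L_2$-norm at most $z^{1-p/2}$. Therefore
$$d_l(U)\lesssim z^{1-p/q}+z^{1-p/2}N^{1/2-1/q}m^{1/q}l^{-1/2}.$$
Equating the two terms, we get (\ref{gain}).

For Gelfand numbers, apply the same argument to $U^*:L_{q'}\to L_{p'}$.

For approximation numbers we have $p<2<q$ and $\tau=1$. In addition to the above bounds, $\|A\|\le N^{1/2-1/q}$ and $\ell(B^*)\lesssim N^{1/p-1/2}m^{1/p'}$. Now (\ref{gain}) follows from the second part of Theorem \ref{gauss}.
\end{proof}

\section{Estimates of widths}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1--4 we assume that $p\le q$. Decreasing $\varepsilon_*$, we may suppose that $\varepsilon_*\le1$, and that $\varepsilon_*\le\gamma/\alpha$ if $\gamma>0$. Fix $n\ge2$. The construction depends on a number $t_*$, $0\le t_*\lesssim\log n$, to be chosen in Step 4. Put $\langle k\rangle=1+|\nu k-t_*|$.

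{\bf Step 1.} Let $M_k=\lceil C_3\langle k\rangle\rceil$ and $T_k=P_k^{4M_k}$. By Lemma \ref{repr},
\begin{equation}\label{tk}
f-T_kf=K_k'\nabla f,\qquad\|K_k'\|_{s\to s}\lesssim\langle k\rangle2^{-k},\quad s=p,q.
\end{equation}
Write $P_k^{M_k}=D_k^{M_k}+\Theta$, where $\Theta$ is a substochastic kernel. We claim that
\begin{equation}\label{tail}
\iint(\Theta-4z)_+\le M_kz^{-1}\int_{\{\tilde V_k>z\}}\tilde V_k.
\end{equation}
Indeed, put $\Pi'=\min\{\Pi_k,2z\}$, $P'=D_k+\Pi'$. The kernel
$$(P')^{M_k}-D_k^{M_k}=\sum_{j<M_k}D_k^j\Pi'(P')^{M_k-1-j}$$
is at most $\min\{\Theta,4z\}$. Its difference from $\Theta$ has mass at most $M_k\iint(\Pi_k-\Pi')$, which proves (\ref{tail}).

For $i\in\Z$ let $N_{k,i}=4\cdot2^{\mu k+i}$ and $\Theta_i=\min\{\Theta,N_{k,i}\}$. Then
$$\Theta^4=\sum_{i\in\Z}\sum_{j=0}^3\Theta_{i-1}^j(\Theta_i-\Theta_{i-1})\Theta_i^{3-j}.$$
The four products with index $i$ belong to $\mathcal T_4(N_{k,i},\kappa_{k,i})$, where $\kappa_{k,i}\le1$ is the mass of $\Theta_i-\Theta_{i-1}$. By (\ref{tail}) with $z=N_{k,i}/8$, we have $N_{k,i}\kappa_{k,i}\lesssim\langle k\rangle2^{\nu k-i\beta}$ for every $\beta$ in (\ref{mom}). Hence
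\begin{equation}\label{count}
N_{k,i}\kappa_{k,i}\lesssim\langle k\rangle2^{\nu k-i\gamma/\alpha-\varepsilon_*|i|}.
\end{equation}
For $\gamma=0$, $i<0$, this follows instead from $\kappa_{k,i}\le1$ and $\mu=\nu$.

Apply Lemma \ref{four} to each product with $\omega=C_3^{-1}\langle k\rangle^{-2}(1+|i|)^{-2}$. For fixed $k$, the numbers $N_{k,i}\kappa_{k,i}$ decay exponentially as $i\to\pm\infty$. So only finitely many of the resulting operators are nonzero. Let $U_k$ be their sum and $E_k=T_k-U_k$. Then $\rk U_1\lesssim(1+t_*)^C\lesssim n$. Since $\|T_k-\Theta^4\|_*\le4\cdot2^{-M_k}$, we can choose $C_3=C_3(\mathfrak Z)$ so that $\sum_k\|E_k\|_*\le\frac14$.

{\bf Step 2.} Put $T_0=0$. With an empty product understood as $I$,
$$I=\sum_{k=1}^{l+1}T_l\cdots T_k(I-T_{k-1}).$$
Along a subsequence of $l$, each product $T_l\cdots T_k$ converges in the weak operator topology of $L_p$ to an operator $Q_k$. It is a contraction in $L_p$ and $L_q$, and $Q_k=Q_{k+1}T_k$. By (\ref{tk}), we may pass to the limit termwise:
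$$f=\sum_{k\ge1}Q_{k+1}(U_k+E_k)(I-T_{k-1})f,\qquad f\in W^{1,p}(\Omega).$$
The operator $\mathcal E=\sum_kQ_{k+1}E_k(I-T_{k-1})$ has norm at most $\frac12$ in $L_p$ and $L_q$. With $G=(I-\mathcal E)^{-1}$ we obtain
\begin{equation}\label{first}
f=Ff+S\nabla f,\qquad F=GQ_2U_1,\qquad S=\sum_{k\ge2}S_k,\qquad S_k=GQ_{k+1}U_kK'_{k-1}.
\end{equation}
Here $F:L_p\to L_q$ has rank $\lesssim n$. The tails $S_{\ge k}=\sum_{j\ge k}S_j$ have norm $\lesssim\langle k\rangle2^{-k}$ in both $L_p$ and $L_q$.

{\bf Step 3.} Since $S$ is defined on all vector fields, we can iterate (\ref{first}), letting the operators act on tensors componentwise:
\begin{equation}\label{high}
f=\sum_{j=0}^{r-1}S^jF\nabla^jf+S^r\nabla^rf,\qquad f\in W^{r,p}(\Omega).
\end{equation}
The first sum is an operator into $L_q$ of rank $\lesssim n$. Expand $S^r$ and group the terms by the least index and the position of its first occurrence:
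$$S^r=\sum_{k\ge2}\sum_{j=0}^{r-1}S_{\ge k+1}^j\,S_k\,S_{\ge k}^{r-1-j}=\sum_{k\ge2}\sum_{i\in\Z}Z_{k,i}.$$
Here $Z_{k,i}$ is a sum of at most $4rd^r$ operators $AUB$, where $U$ is one of the operators of Step 1 with indices $k,i$, and $\|A\|_{q\to q}\|B\|_{p\to p}\lesssim\langle k\rangle^r2^{-kr}$.

Set
$$t=t_{k,i}=\nu k-i\gamma/\alpha-\varepsilon_*|i|/2,\qquad\rho=1+|t-t_*|.$$
Then $\langle k\rangle\lesssim\rho(1+|i|)$ and $2^{-kr}N_{k,i}^\gamma\asymp2^{-\alpha t-\alpha\varepsilon_*|i|/2}$. From Lemma \ref{four} and (\ref{count}) we get
\begin{equation}\label{z1}
\rk Z_{k,i}\lesssim\rho^C2^{t-c|i|},\qquad\|Z_{k,i}\|_{p\to q}\lesssim\rho^C2^{-\alpha t-c|i|},
\end{equation}
and, for $p<q$, $\hat q>2$,
\begin{equation}\label{z2}
s_l(Z_{k,i})\lesssim\rho^C2^{-\alpha t-c|i|}\bigl(2^{t/\hat q}l^{-1/2}\bigr)^\tau.
\end{equation}

{\bf Step 4.} For fixed $i$, the numbers $t_{k,i}$ form an arithmetic progression with difference $\nu$. Hence (\ref{z1}) implies
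\begin{equation}\label{sums}
\sum_{t\le t_*}\rk Z_{k,i}\lesssim2^{t_*},\qquad\sum_{t>t_*}\|Z_{k,i}\|_{p\to q}\lesssim2^{-\alpha t_*}.
\end{equation}
In particular, the series for $S^r$ converges absolutely in the norm of operators from $L_p$ to $L_q$. Also, the numbers $l_{k,i}=n\rho^{-2}(1+|i|)^{-2}$ have sum $\lesssim n$.

If $p=q$ or $\hat q\le2$, take $t_*=\log_2n$ and use (\ref{sums}).

Let $p<q$, $\hat q>2$, $\alpha>\tau/\hat q$. Again take $t_*=\log_2n$. The terms with $t\le t_*$ have total rank $\lesssim n$, and by (\ref{z2})
$$\sum_{t>t_*}s_{l_{k,i}}(Z_{k,i})\lesssim2^{(\tau/\hat q-\alpha)t_*}n^{-\tau/2}=n^{-\theta_1}.$$

Let $p<q$, $\hat q>2$, $\alpha<\tau/\hat q$. Take $t_*=\frac{\hat q}2\log_2n$. The terms with $t>t_*$ have total norm $\lesssim n^{-\theta_2}$, and by (\ref{z2})
$$\sum_{t\le t_*}s_{l_{k,i}}(Z_{k,i})\lesssim2^{(\tau/\hat q-\alpha)t_*}n^{-\tau/2}=n^{-\theta_2}.$$
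In each case $s_{Cn}(S^r)\lesssim n^{-\theta(\alpha)}$.

{\bf Step 5.} Let $\mathcal P$ be the $L_2(\Omega)$-orthogonal projection onto the polynomials of degree less than $r$; it is continuous in every $L_s$. Equip $X_0=W^{r,p}(\Omega)\cap\ker\mathcal P$ with the norm $\|\nabla^rf\|_p$, which is equivalent to the full Sobolev norm by the open mapping theorem. By (\ref{high}) and Step 4, the embedding ${\rm Id}:X_0\to L_q$ satisfies $s_{Cn}({\rm Id})\lesssim n^{-\theta(\alpha)}$. For $q<p$ the same follows from the case $q=p$.

Since $X_0$ is reflexive and ${\rm Id}$ is injective, ${\rm Id}^*$ has dense range. So the finitely many functionals used in estimating $a_l({\rm Id})$ or $c_l({\rm Id})$ may be taken continuous on $L_q$, with an arbitrarily small loss. Writing $f=\mathcal Pf+(f-\mathcal Pf)$, we get
$$\vartheta_{l+\rk\mathcal P}(W^r_p(\Omega),L_q(\Omega))\le s_l({\rm Id}),\qquad l\in\N,$$
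and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{emb}]
By the closed graph theorem, $\inf_{a\in\R}\|u-a\|_s\lesssim\|\nabla u\|_{p_0}$. If $z=|\{u\ne0\}|\le|\Omega|/2$, then $\|u\|_s\lesssim\|\nabla u\|_{p_0}$. H\"older's inequality now gives $\|u\|_{p_0}\lesssim z^{1/\nu}\|\nabla u\|_{p_0}$. Applying this to $|u|^{p/p_0}$, we get the same inequality with $p$ in place of $p_0$.

Thus the constants $V_k=C2^{k\nu}$ are $p$-admissible, and Theorem \ref{main} applies with $\mu=\nu$. For $\nu=d$, the lower estimate follows from Theorem \ref{balls} by taking functions with disjoint supports in a cube contained in $\Omega$.
\end{proof}

When a domain can be cut into good cells, an admissible sequence is easy to write down.

\begin{Lem}\label{cover}
Suppose that for each $R=2^{-k}$, $k\in\Z_+$, the domain $\Omega$ is covered, up to a nullset and with multiplicity at most $K$, by a finite family $\mathcal C_R$ of subdomains $G$ on which
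$$\inf_{a\in\R}\|u-a\|_{L_p(G)}\le KR\|\nabla u\|_{L_p(G)}.$$
Put $\Sigma_R(\beta)=\sum_{G\in\mathcal C_R}|G|^{-\beta}$. If $\Sigma_R(\beta)\le KR^{-\nu-\mu\beta}$ for all $\beta$ in (\ref{mom}), then there is a $p$-admissible sequence satisfying (\ref{mom}), with $C_*$ depending only on $K$ and the remaining parameters.
\end{Lem}
\begin{proof}
Choose $k_0\in\N$ with $2^{k_0}\ge3K^2$, and put $V_k=2\sum_{G\in\mathcal C_R}\chi_G/|G|$ for $R=2^{-k-k_0}$. If $\int_{\{u\ne0\}}V_k\le1$, then $u$ vanishes on at least half of each $G$. Hence $\|u\|_{L_p(G)}\le3KR\|\nabla u\|_{L_p(G)}$, and summation gives (\ref{adm}). Finally, $\int V_k^{1+\beta}\le2^{1+\beta}K^\beta\Sigma_R(\beta)$.
\end{proof}

Let us recover the results mentioned in the introduction; the domains may be rescaled so that $|\Omega|\le1$. Let $d\ge2$, $\sigma>1$, $\mu_0=\sigma(d-1)+1$, $r>\mu_0\gamma$.

\emph{A power peak.} Cut the part $x_d\lesssim R^{1/\sigma}$ of $K_\sigma$ into slices of height $R$. The $l$-th slice has measure $\asymp R^{\mu_0}l^{\mu_0-1}$. Cover the rest by $\lesssim R^{-d}$ cells of size $R$. Then
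$$\Sigma_R(\beta)\lesssim R^{-d(1+\beta)}+R^{-\mu_0\beta}\log(2/R).$$
Take $\mu=\nu=d$. The inequality $r>\mu_0\gamma$ means that $\mu_0\beta<d(1+\beta)$ at $\beta=\gamma/\alpha$. Hence (\ref{mom}) holds, and Theorem \ref{main} gives Besov's estimate \cite{besov}.

\emph{H\"older domains.} Let $\Omega=\{x'\in(0,1)^{d-1},\ 0<x_d<\psi(x')\}$, where $\psi\ge1$ is H\"older continuous of order $1/\sigma$. Use the partition of \cite[\S3]{holder}. For each dyadic $z\in[R,1]$ it has $\asymp z^{1-\mu_0}$ boxes of height $\asymp z$ and width $\asymp z^\sigma$. Above them there remain $\asymp R^{1-\mu_0}$ columns of height $\asymp R$ and measure $\asymp R^{\mu_0}$. Subdivide the boxes to height $\asymp R$ and width $\asymp\min\{R,z^\sigma\}$. Summing over $z$, we get
$$\Sigma_R(\beta)\lesssim R^{-d-d\beta}+R^{-(\mu_0-1)-\mu_0\beta}.$$
Let $p<q$, and suppose that the numbers $r/d-\gamma$ and $(r-\mu_0\gamma)/(\mu_0-1)$ differ. If $\alpha$ is the smaller one, then the corresponding term dominates near $\beta=\gamma/\alpha$. Thus Theorem \ref{main} gives the estimate of \cite[Theorem 2]{holder} for these domains.

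\begin{proof}[Proof of Theorem \ref{sharp}]
Let $a=2^{-j}$. Divide $(0,1)^d$ into cubes of side $a$, and remove from each the concentric closed cube of side $a/3$. Denote the resulting domain by $\Omega_0$.

Let $l\in\Z_+$ be the least number with $2^{l(d-1)}\ge a^{d-\mu}$. Divide each removed cube into $2^{l(d-1)}$ open vertical tubes of height $a/3$ and width $b=2^{-l}a/3$. Altogether there are at least $a^{-\mu}$ tubes, each of measure $\asymp a^\mu$. Choose $N=\lfloor a^{-\nu}\rfloor$ of them. Let $\Omega$ be the union of $\Omega_0$, the chosen tubes, and their open bottom faces.

We check the conditions of Lemma \ref{cover}, with $K$ independent of $j$. For $R\ge a$, take the intersections of $\Omega$ with the dyadic cubes of side $R$. A function on $\Omega_0$ extends into the removed cubes, cell by cell, with a uniform bound on the $L_p$-norm of the gradient. This gives the Poincar\'e inequality with constant $\lesssim R$ on the part lying in $\Omega_0$. It extends to the tubes by integration along vertical segments starting in the layer of height $a/3$ below them. Here $\Sigma_R(\beta)\lesssim R^{-d(1+\beta)}$.

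For $R<a$, cut $\Omega_0$ into cubes of side $R/3$, and the tubes into boxes of height $R/3$ and width $\min\{R/3,b\}$. Then
$$\Sigma_R(\beta)\lesssim R^{-d(1+\beta)}+a^{-\nu-\mu\beta}(a/R)^{1+\beta}.$$
In both cases (\ref{nec}) gives $\Sigma_R(\beta)\lesssim R^{-\nu-\mu\beta}$.

Fix $0\ne\varphi\in C_0^\infty(0,1/3)$. If the $i$-th tube has its bottom at height $z_i$, let $\psi_i=\varphi((x_d-z_i)/a)$ in this tube and $\psi_i=0$ elsewhere. These functions are smooth in $\Omega$, have disjoint supports, and satisfy
$$\|\psi_i\|_q\asymp a^{r+\mu(1/q-1/p)}\|\nabla^r\psi_i\|_p.$$
Their span is the range of a norm-one projection in $L_q(\Omega)$. Therefore, as in \cite[\S4]{peak},
$$\vartheta_n(W^r_p(\Omega),L_q(\Omega))\gtrsim a^{r+\mu(1/q-1/p)}\vartheta_n(B_p^N,l_q^N).$$
Choose $j$ so that $N\ge2n$ and $N\asymp n$. Theorem \ref{balls} gives the lower bound $n^{-\alpha}$ if $p\ge q$ or $\hat q\le2$, and $n^{-\theta_1}$ otherwise. In the latter case the choice $N\asymp n^{\hat q/2}$ gives $n^{-\theta_2}$. Taking the better of the two domains proves the theorem.
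\end{proof}

\end{document}
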